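\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\thesubsection}{\thesection.\alph{subsection}}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{mainprop}[mainthm]{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{definition}[lem]{Definition}

\newcommand{\Leb}{\operatorname{Leb}}

\title{Absolutely continuous invariant measures for $\mathcal C^r$ one-dimensional maps: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent\textsc{Abstract:}
Let $f$ be a $\mathcal C^r$ map of the interval or the circle, $r>1$, and let $R(f)$ be the growth rate of $\|(f^n)'\|_\infty$. Delplanque proved that Lebesgue-almost every point with upper Lyapunov exponent above $R(f)/r$ lies in the basin of a hyperbolic ergodic absolutely continuous invariant measure, and that finitely many measures suffice away from this threshold. We give a short self-contained proof. The reparametrization lemma and the entropy theory of the original argument are replaced by a partition lemma for one function of one variable and an induced Markov map.

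\tableofcontents

\section{Introduction}

The statistics of the orbit of a point $x$ under a map $f$ are recorded by the averages $\frac1n\sum_{k<n}\delta_{f^kx}$. The points for which these averages converge weakly to a given invariant probability $\mu$ form its \emph{basin} $\mathcal B(\mu)$. When $\mu$ is ergodic and absolutely continuous with respect to the Lebesgue measure, Birkhoff's theorem shows that $\Leb(\mathcal B(\mu))>0$. This paper is about finding such measures in dimension one from the sole knowledge of the \emph{Lyapunov exponent}
\[
\chi(x)=\limsup_{n\to\infty}\frac1n\log|(f^n)'(x)| .
\]

Viana conjectured \cite{Via} that non-zero exponents almost everywhere force the existence of an SRB measure, which in our setting means an absolutely continuous one. Earlier results of this type are due to Ledrappier \cite{Led}, under assumptions on the critical points and on the convergence of orbit averages, and to Keller \cite{Kel}, for negative Schwarzian derivative. In higher dimension, Alves, Bonatti and Viana \cite{ABV} treated non-uniformly expanding maps with slow recurrence to the critical set, and Pinheiro \cite{Pin} allowed expansion along a subsequence of times only. Burguet \cite{Bur24} settled the case of $\mathcal C^r$ surface diffeomorphisms with exponent above $R(f)/r$ by means of Yomdin's theory \cite{Yom}. Delplanque \cite{Del} adapted that method to one-dimensional maps with an arbitrary critical set. His proof combines a reparametrization lemma, entropy estimates for partial empirical measures, and the characterization of absolute continuity by the entropy formula \cite{QXZ}. For diffeomorphisms, Ben Ovadia and Burguet \cite{BB} later obtained absolute continuity without entropy estimates, through a quantitative Yomdin theory for disks.

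\medskip

We fix some notation before stating the result. The space $I$ is $[0,1]$ or $\mathbb R/\mathbb Z$. On the circle, derivatives are those of a lift. Given $r>1$, we write
\[
\rho=r-1=d+\alpha,\qquad d\in\{0,1,2,\dots\},\quad 0<\alpha\le1 ,
\]
and $[u]_\rho$ denotes the $\alpha$-H\"older constant of the $d$-th derivative of a function $u$. All we use about a $\mathcal C^r$ map $f$ is that $[(f^p)']_\rho<\infty$ for every $p\ge1$. We set
\[
R(f)=\lim_{n\to\infty}\frac1n\log^+\|(f^n)'\|_\infty,\qquad \chi(\mu)=\int\log|f'|\,d\mu ,
\]
and an invariant probability $\mu$ is \emph{hyperbolic} if $\chi>0$ holds $\mu$-almost everywhere. The following is the main theorem of \cite{Del}. Only its proof is new.

\begin{mainthm}[Delplanque]\label{thm:main}
Let $r>1$ and let $f:I\to I$ be $\mathcal C^r$. Then $f$ has a countable family $(\mu_i)$ of hyperbolic, ergodic, absolutely continuous invariant probabilities with the following properties.
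\begin{itemize}
\item For Lebesgue-almost every $x$ with $\chi(x)>R(f)/r$, there is an $i$ such that $x\in\mathcal B(\mu_i)$ and $\chi(x)=\chi(\mu_i)$.
\item For each $\delta>0$, finitely many of the basins $\mathcal B(\mu_i)$ cover $\{\chi>R(f)/r+\delta\}$ up to a Lebesgue-null set.
\end{itemize}
Moreover, for each $\delta>0$, only finitely many ergodic absolutely continuous invariant probabilities have entropy above $R(f)/r+\delta$.
\end{mainthm}

Taking $r$ large gives the smooth case.

\begin{maincor}
A $\mathcal C^\infty$ map of $I$ has a hyperbolic absolutely continuous invariant probability exactly when $\{\chi>0\}$ has positive Lebesgue measure.
\end{maincor}

The proof also bounds the number of measures, in the same form as in \cite{Del}. Let $\|f'\|_{r-1}$ be the largest of $\|f'\|_\infty,\dots,\|f^{(d+1)}\|_\infty$ and $[f']_\rho$.

\begin{mainprop}\label{prop:count}
Let $f:I\to I$ be $\mathcal C^r$ with $\lambda=\log\|f'\|_\infty>0$, and let $0<\delta\le1$. At most
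\[
(\lambda/\delta)^{C\log(2\|f'\|_{r-1})/\delta}
\]
ergodic absolutely continuous invariant probabilities have a basin meeting $\{\chi>\lambda/r+\delta\}$ in a set of positive Lebesgue measure. Here $C$ depends only on $r$.
\end{mainprop}

The threshold $R(f)/r$ cannot be lowered in general, by the examples of \cite[Appendix A]{Bur20}.

\medskip

We now describe the argument and the plan of the paper. In Section~\ref{sec:cut} we partition the set where a function $u$ does not vanish into intervals $K$ on which $\log|u|$ is regular, with a bound on $\sum_K\sup_K|u|^s$ for every $s>1/\rho$. This is the only place where high derivatives are needed.

In Section~\ref{sec:induced} we apply this to $u=g'$, where $g$ is a large iterate of $f$, and we divide $I$ into $N$ equal cells. An interval is cut, its pieces are mapped by $g$ and cut along the cells, and the process is repeated. A piece \emph{returns} when it covers a whole cell. The image of each $K$ leaves at most two pieces that do not return. Hence the first return time $\tau$ satisfies
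\[
\int_{\{\tau>n\}}|(g^n)'|^{1+s}\,dx\le\big(C_{r,s}\max(1,\|g'\|_\infty)^s\big)^n .
\]
So, before a return, the derivative grows at a rate essentially no larger than $\frac{s}{1+s}R(f)$ per iterate of $f$. This rate tends to $R(f)/r$ as $s\to1/\rho$.

In Section~\ref{sec:proof} we conclude. The induced map has an invariant measure with bounded density, and a larger exponent forces $\tau$ to be integrable. Every invariant set of positive measure with such an exponent essentially contains a cell, which gives both the finiteness and the statement on basins.

Several ideas come from earlier work. Counting pieces by means of Taylor polynomials and absorbing constants in an iterate go back to Yomdin \cite{Yom}. Sorting the pieces by the size of the derivative, and shrinking them by a fixed factor at each step, are taken from \cite{Bur24,Del}. Unlike these works, we never estimate high derivatives of the compositions along an orbit, and we need neither hyperbolic times nor a positive density of returns. Cutting rules that depend only on the current image are those of Hofbauer's tower \cite{Hof}, and counting the pieces that stay small is classical for multimodal maps \cite[Chapter V]{dMvS}, \cite{Sol}. Our treatment of the induced map follows the folklore theorem on Markov maps \cite[Chapter V]{dMvS}. Using Birkhoff's theorem for an induced map to deal with a $\limsup$ is an idea of Pinheiro \cite{Pin}, and finiteness is deduced from the size of invariant sets as in \cite{ABV}.

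None of the results of these papers is used. We rely on Markov's inequality for polynomials, the Lebesgue density theorem, weak-$*$ compactness and Birkhoff's theorem. Ruelle's inequality serves only for the last sentence of Theorem~\ref{thm:main}.

\section{Cutting Lemma}\label{sec:cut}

\subsection{Tame intervals}

The length of an interval $K$ is written $|K|$.

\begin{definition}
An open interval $K$ is \emph{tame} for a function $u$ if $u$ has no zero in $K$ and
\[
\big|\log|u(x)|-\log|u(y)|\big|\le\Big(\frac{|x-y|}{|K|}\Big)^\alpha\qquad\text{for all }x,y\in K .
\]
\end{definition}

On a tame interval, $|u|$ varies by a factor at most $e$. Tameness passes to subintervals. It is unchanged by an affine change of variable, and by multiplying $u$ by a non-zero constant.

\subsection{Cutting Lemma}

We use Markov's inequality: a polynomial $P$ of degree at most $d$ satisfies $\sup_H|P'|\le 2d^2|H|^{-1}\sup_H|P|$ on every bounded interval $H$.

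\begin{lem}[Cutting Lemma]\label{lem:cut}
There is a constant $C_r\ge1$, depending only on $r$, with the following property. Let $u$ be a $\mathcal C^d$ function on a bounded open interval $J$, and let $\Lambda>0$ satisfy $\sup_J|u|\le\Lambda$ and $|J|^\rho[u]_\rho\le\Lambda$. Then $\{u\ne0\}$ is covered, up to a countable set, by a countable family $\mathcal K$ of disjoint tame intervals of length at most $|J|/6$, such that
\[
\sum_{K\in\mathcal K}\sup_K|u|^s\le\frac{C_r}{\eta}\,\Lambda^s\qquad\text{whenever }s=\frac1\rho+\eta,\quad 0<\eta\le1 .
\]
\end{lem}

\begin{proof}
After rescaling, $J=(0,1)$ and $\Lambda=1$.

\smallskip
\emph{Marking points.} At step $k\ge1$, put $t=2^{-k}$ and divide $J$ into $\lceil(4/t)^{1/\rho}\rceil$ equal intervals $Q$, so that $|Q|^\rho\le t/4$. On each $Q$ write $u=P+v$, where $P$ is the Taylor polynomial of degree $d$ at the midpoint. If $d=0$, then $|v(x)-v(y)|\le|x-y|^\alpha$. If $d\ge1$, then $|v^{(d)}|\le|Q|^\alpha$ on $Q$, and integrating gives $|v'|\le|Q|^{\rho-1}$. In both cases,
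\begin{equation}\label{eq:taylor}
|v(x)-v(y)|\le\frac t4\Big(\frac{|x-y|}{|Q|}\Big)^\alpha\quad\text{and}\quad|v(x)|\le\frac t4\qquad\text{for }x,y\in Q .
\end{equation}
Mark the endpoints of each $Q$. If $P$ is not constant, mark also the points of $Q$ where $|P|=3t/4$, of which there are at most $2d$.

The points marked during steps $1,\dots,k$ divide $J$ into open intervals, called \emph{$k$-pieces}. Summing a geometric series shows that there are at most $C2^{k/\rho}$ of them, with $C$ depending only on $r$. Each $k$-piece is of one of two kinds:
\begin{itemize}
\item \emph{low}: $|P|\le3t/4$ on the whole piece, and then $|u|\le t$ on it;
\item \emph{high}: $|P|>3t/4$ on the whole piece, and then $|u|\ge t/2$ on it.
\end{itemize}

\emph{Selecting pieces.} For each $k$, select the high $k$-pieces that lie in no high piece of an earlier step. The selected pieces are disjoint. They contain every unmarked point $x$ with $u(x)\ne0$, because the $k$-piece of $x$ is high as soon as $2^{-k}<|u(x)|$.

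Let $H$ be a selected $k$-piece and $t=2^{-k}$. Either $k=1$, or $H$ lies in a low $(k-1)$-piece. Therefore
\[
t/2\le|u|\le2t\quad\text{and}\quad|P|\le9t/4\qquad\text{on }H .
\]
Divide $H$ into $n_0=18d^2+6$ equal open intervals $K$, and let $\mathcal K$ be the family of all intervals so obtained. Markov's inequality on $H$ gives $|P'|\le 9d^2t/(2|H|)\le t/(4|K|)$. Together with \eqref{eq:taylor}, this yields
\[
|u(x)-u(y)|\le\frac t2\Big(\frac{|x-y|}{|K|}\Big)^\alpha\qquad\text{for }x,y\in K .
\]
Since $|u|\ge t/2$ on $K$, the interval $K$ is tame. Finally $|K|\le1/6$, and
\[
\sum_{K\in\mathcal K}\sup_K|u|^s\le\sum_{k\ge1}n_0\,C\,2^{k/\rho}\,2^{(1-k)s}=\frac{2^sn_0C}{2^\eta-1}\le\frac{C_r}{\eta}. \qedhere
\]
\end{proof}

\section{The induced map}\label{sec:induced}

Fix $b>R(f)/r$. As $\frac{s}{1+s}=\frac1r$ for $s=\frac1\rho$, we can choose $\eta\in(0,1]$ so that $s=\frac1\rho+\eta$ satisfies $\frac{s}{1+s}R(f)<b$. For $p\ge1$ put
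\[
g=f^p,\qquad\Lambda=\max(1,\|g'\|_\infty),\qquad\kappa=\frac{2C_r}{\eta}\Lambda^s,\qquad c=\frac{\log(2\kappa)}{1+s}>0 .
\]
When $p\to\infty$, the ratio $c/p$ tends to $\frac{s}{1+s}R(f)$. We fix $p$ such that
\begin{equation}\label{eq:c}
c<pb ,
\end{equation}
and then an integer $N\ge2$ such that $N^{-\rho}[g']_\rho\le\Lambda$. The $N$ intervals $\big(\frac jN,\frac{j+1}N\big)$, $0\le j<N$, are called \emph{cells}.

\subsection{Cylinders and return times}

Let $J$ be an open interval contained in a cell. The Cutting Lemma applies to $g'$ on $J$ and gives a family $\mathcal K$. On each $K\in\mathcal K$, the map $g$ (or its lift) is strictly monotone. Cut $K$ at the finitely many points that $g$ sends to endpoints of cells. Each of the resulting open intervals, except possibly the first and the last, is mapped onto a whole cell.

Let $\mathcal L(J)$ be the family of all these intervals, for $K\in\mathcal K$, chosen once and for all for each $J$. Its elements are disjoint and cover $J\cap\{g'\ne0\}$ up to a countable set. Each $L\in\mathcal L(J)$ is tame for $g'$, has length at most $|J|/6$, and is mapped diffeomorphically by $g$ onto an open interval contained in a cell. Moreover,
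\begin{equation}\label{eq:kappa}
\sum_{\substack{L\in\mathcal L(J)\\ gL\text{ is not a cell}}}\sup_L|g'|^s\le\kappa .
\end{equation}

We define \emph{cylinders} by induction. Those of order $0$ are the cells. Those of order $n+1$ are the sets
\[
Z\cap g^{-n}L,\qquad Z\text{ a cylinder of order }n,\quad L\in\mathcal L(g^nZ).
\]
By induction, $g^n$ maps each cylinder of order $n$ diffeomorphically onto an open interval contained in a cell, so the definition makes sense. Likewise, the cylinders of order $n$ are disjoint open intervals that cover $\{(g^n)'\ne0\}$ up to a countable set.

Let $X$ be the set of points $x$ that lie in a cylinder $Z_n(x)$ of each order $n$. It contains all but countably many of the points whose $f$-orbit has no critical point.

\begin{definition}
An integer $n\ge1$ is a \emph{return time} of $x\in X$ if $g^nZ_n(x)$ is a cell. We write $\tau(x)\in\{1,2,\dots,\infty\}$ for the first return time, and $F(x)=g^{\tau(x)}(x)$ when $\tau(x)<\infty$.
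\end{definition}

The way a cylinder $Z$ of order $n$ is subdivided depends only on $g^nZ$. So if $n$ is a return time of $x$, then $g^nx\in X$ and $Z_k(g^nx)=g^nZ_{n+k}(x)$ for all $k\ge0$. Consequently, when $F^m(x)$ is defined, the $m$-th return time of $x$ is
\[
\tau_m(x)=\sum_{j<m}\tau(F^jx),\qquad\text{and}\qquad F^m(x)=g^{\tau_m(x)}(x).
\]

\subsection{Bounded distortion}

\begin{lem}\label{lem:dist}
There is a constant $D$ such that every cylinder $Z$ of order $n$ satisfies $|Z|\le2^{-n}$ and $|(g^n)'(x)|\le D|(g^n)'(y)|$ for all $x,y\in Z$.
\end{lem}

\begin{proof}
Let $Z_0\supset\dots\supset Z_n=Z$ be the cylinders of orders $0,\dots,n$ containing $Z$. Put $J_i=g^iZ_i$ and $\theta_i=|g^iZ|/|J_i|$. For $i<n$, the interval $L_i=g^iZ_{i+1}$ belongs to $\mathcal L(J_i)$, contains $g^iZ$, and is mapped by $g$ onto $J_{i+1}$. Since $|g'|$ varies by a factor at most $e$ on $L_i$,
\[
6\theta_i\le\frac{|g^iZ|}{|L_i|}\le e\,\theta_{i+1} .
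\]
Thus $\theta_i\le\theta_{i+1}/2$, and $\theta_n=1$ gives $\theta_i\le2^{i-n}$. In particular $|Z|\le2^{-n}$. By tameness of the $L_i$,
\[
\log\frac{|(g^n)'(x)|}{|(g^n)'(y)|}\le\sum_{i<n}\Big(\frac{|g^iZ|}{|L_i|}\Big)^\alpha\le\sum_{i<n}\big(e\,2^{i+1-n}\big)^\alpha\le\frac{e^\alpha}{1-2^{-\alpha}} . \qedhere
\]
\end{proof}

It follows that if $Z$ has order $n$ and $g^nZ$ is a cell $\Delta$, then for every Borel set $E$,
\begin{equation}\label{eq:dist}
\frac ND\Leb(\Delta\cap E)\le\frac{\Leb(Z\cap g^{-n}E)}{|Z|}\le DN\Leb(\Delta\cap E).
\end{equation}

\subsection{Expansion before a return}

For $x\in X$, we measure by how much the derivative exceeds the rate $c$ up to the first return:
\[
M(x)=\sup\big\{\log|(g^n)'(x)|-cn\ :\ n\text{ an integer},\ 0\le n\le\tau(x)\big\}\in[0,\infty].
\]

\begin{prop}\label{prop:M}
The function $M$ is Lebesgue-integrable on $X$.
\end{prop}

\begin{proof}
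Let $\mathcal W_0$ be the family of cells. Let $\mathcal W_{n+1}$ consist of the cylinders $Z\cap g^{-n}L$ with $Z\in\mathcal W_n$, $L\in\mathcal L(g^nZ)$ and $gL$ not a cell. Then $\mathcal W_n$ covers $\{\tau>n\}$. By the chain rule, \eqref{eq:kappa} and induction,
\[
\sum_{Z\in\mathcal W_n}\sup_Z|(g^n)'|^s\le N\kappa^n .
\]
For $Z\in\mathcal W_n$ we also have $\int_Z|(g^n)'|\,dx=|g^nZ|\le1/N$. Hence
\[
\int_{\{\tau>n\}}|(g^n)'|^{1+s}\,dx\le\kappa^n .
\]
Now $e^{(1+s)c}=2\kappa$, and the step from time $\tau-1$ to time $\tau$ multiplies the derivative by at most $\Lambda$. Therefore
\[
e^{(1+s)M}\le\Lambda^{1+s}\sum_{n\ge0}(2\kappa)^{-n}\,|(g^n)'|^{1+s}\,\mathbf 1_{\{\tau>n\}} ,
\]
and integrating gives $\int_Xe^{(1+s)M}dx\le2\Lambda^{1+s}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We keep the notation of Section~\ref{sec:induced}. A point with $\chi(x)>b$ has no critical point in its orbit, and $\chi(fx)=\chi(x)$. Since $f$ is a local diffeomorphism off its critical set,
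\begin{equation}\label{eq:ns}
\Leb(E)=0\ \Longrightarrow\ \Leb\big(\{\chi>b\}\cap f^{-k}E\big)=0\quad\text{for all }k\ge0 .
\end{equation}
Let $A$ be the set of points of $\{\chi>b\}$ whose whole $f$-orbit lies in $\{x\in X:M(x)<\infty\}$. Then $f(A)\subset A$. By Proposition~\ref{prop:M} and \eqref{eq:ns}, the Borel set $A$ has full Lebesgue measure in $\{\chi>b\}$. As $f'$ is bounded,
\begin{equation}\label{eq:exp}
\limsup_{n\to\infty}\frac1n\log|(g^n)'(x)|=p\chi(x)>pb>c\qquad\text{for }x\in A .
\end{equation}
This is incompatible with having both $\tau(x)=\infty$ and $M(x)<\infty$. So $\tau$ is finite on $A$, and $F$ maps $A$ into itself.

\subsection{Absolute continuity}

\begin{prop}\label{prop:acip}
Let $B\subset A$ be a Borel set with $f(B)\subset B$ and $\Leb(B)>0$. Then $f$ has an absolutely continuous invariant probability $\mu$ with $\mu(B)=1$.
\end{prop}

\begin{proof}
\emph{An invariant measure for $F$.} Note that $F(B)\subset B$. Fix $m\ge1$. The return times of $x$ up to time $n$ depend only on $Z_n(x)$. So the cylinders $Z_{\tau_m(x)}(x)$, $x\in B$, are pairwise equal or disjoint, and if one of them, $Z$, has order $n$, then $F^m=g^n$ on $Z\cap B$. Summing the upper bound in \eqref{eq:dist} over these cylinders gives
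\[
F^m_*(\Leb|_B)\le DN\Leb .
\]
The averages $\frac1m\sum_{j=1}^mF^j_*(\Leb|_B)$ thus have densities bounded by $DN$. By weak-$*$ compactness in $L^\infty$, a subsequence converges on every Borel set to a measure $\nu\le DN\Leb$. This measure is carried by $B$, has mass $\Leb(B)$, and is $F$-invariant.

\smallskip
\emph{Integrability of $\tau$.} By Proposition~\ref{prop:M}, $M\in L^1(\nu)$. Put
\[
M^*=\lim_{m\to\infty}\frac1m\sum_{j<m}M\circ F^j,\qquad\tau^*=\liminf_{m\to\infty}\frac{\tau_m}m\in[1,\infty].
\]
By Birkhoff's theorem, $M^*$ exists and is finite $\nu$-almost everywhere, and $\int M^*d\nu=\int M\,d\nu$. The same theorem, applied to $\min(\tau,k)$ for every $k$, gives $\int\tau\,d\nu\le\int\tau^*d\nu$.

If $x\in B$ and $\tau_m(x)\le n<\tau_{m+1}(x)$ with $m\ge1$, splitting the orbit at its return times gives
\[
\frac1n\log|(g^n)'(x)|\le c+\frac1{\tau_m(x)}\sum_{j=0}^mM(F^jx).
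\]
By \eqref{eq:exp}, we get $pb<c+M^*/\tau^*$ at $\nu$-almost every point. Hence
\[
\int\tau\,d\nu\le\int\tau^*d\nu\le\frac1{pb-c}\int M\,d\nu<\infty .
\]

\emph{An invariant measure for $f$.} The measure $\mu'=\sum_{j\ge0}f^j_*\big(\nu|_{\{p\tau>j\}}\big)$ has mass $p\int\tau\,d\nu\in(0,\infty)$. It is carried by $B$, and it is absolutely continuous by \eqref{eq:ns}. Since $F=f^{p\tau}$, we have $f_*\mu'-\mu'=F_*\nu-\nu=0$. We take for $\mu$ the normalization of $\mu'$.
\end{proof}

\subsection{Cover by the basins}

\begin{lem}\label{lem:cell}
Let $B\subset A$ be a Borel set with $f(B)\subset B$ and $\Leb(B)>0$. Then $B$ contains a cell up to a null set. In particular $\Leb(B)\ge1/N$.
\end{lem}

\begin{proof}
Let $x\in B$ be a Lebesgue density point of $B$. It has infinitely many return times, so some cell $\Delta$ equals $g^nZ_n(x)$ for infinitely many $n$. Since $g^n(B)\subset B$, the lower bound in \eqref{eq:dist} with $E=I\setminus B$ gives, for these $n$,
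\[
\frac ND\Leb(\Delta\setminus B)\le\frac{\Leb(Z_n(x)\setminus B)}{|Z_n(x)|}.
\]
The right-hand side tends to $0$, because $|Z_n(x)|\le2^{-n}$.
\end{proof}

\begin{prop}\label{prop:basins}
There are at most $N$ ergodic absolutely continuous invariant probabilities $\mu_i$, each with $\chi(\mu_i)>b$, such that Lebesgue-almost every point of $\{\chi>b\}$ belongs to one of the sets $\mathcal B(\mu_i)\cap\{\chi=\chi(\mu_i)\}$.
\end{prop}

\begin{proof}
We may assume $\Leb(A)>0$. Call a Borel set $B\subset A$ \emph{saturated} if $B=A\cap f^{-1}B$. These sets form a $\sigma$-algebra on $A$. By Lemma~\ref{lem:cell}, a partition of $A$ into saturated sets of positive measure has at most $N$ elements. Let $B_1,\dots,B_k$ be such a partition with $k$ maximal. Then each saturated subset of $B_i$ has zero or full Lebesgue measure in $B_i$.

Let $\mu_i$ be the measure given by Proposition~\ref{prop:acip} for $B_i$. If $E$ is a Borel set with $f^{-1}E=E$, then $E\cap B_i$ is saturated, so $\mu_i(E)\in\{0,1\}$. Thus $\mu_i$ is ergodic. Apply Birkhoff's theorem to continuous functions and to $\log|f'|$, which is bounded above. It shows that
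\[
G_i=B_i\cap\mathcal B(\mu_i)\cap\{\chi=\chi(\mu_i)\}
\]
has full $\mu_i$-measure. In particular $\chi(\mu_i)>b$ and $\Leb(G_i)>0$. As $G_i$ is saturated, it has full Lebesgue measure in $B_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition~\ref{prop:basins} with $b=R(f)/r+1/k$ for each $k\ge1$, and collect the measures obtained. They are hyperbolic because $b>0$, and both items follow.

For the last assertion we use Ruelle's inequality \cite{Rue}: an ergodic invariant probability of a $\mathcal C^1$ map of $I$ satisfies $h(\mu)\le\max(0,\chi(\mu))$. (An interval map can be extended to a circle map.) Let $\mu$ be ergodic and absolutely continuous with $h(\mu)>R(f)/r+\delta$. Then $\mathcal B(\mu)\cap\{\chi>R(f)/r+\delta\}$ has full $\mu$-measure, hence positive Lebesgue measure. So it meets one of the finitely many basins of the second item. Distinct measures have disjoint basins, so $\mu$ is one of the corresponding measures.
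\end{proof}

It remains to estimate $N$.

\begin{proof}[Proof of Proposition \ref{prop:count}]
Here $C$ denotes various constants depending only on $r$. Take $b=\lambda/r+\delta$. By Proposition~\ref{prop:basins}, the number to be bounded is at most $N$. We may assume $b<\lambda$, since otherwise $\{\chi>b\}$ is empty. Then $\lambda/\delta>r/(r-1)$.

Choose $\eta=\delta/(2\lambda)$. From $\frac s{1+s}\le\frac1r+\eta$ and $\log\Lambda\le p\lambda$ we get
\[
c\le\log(8C_r\lambda/\delta)+p\lambda/r+p\delta/2 .
\]
So \eqref{eq:c} holds for some integer $p\le C\delta^{-1}\log(\lambda/\delta)$. As $\|f'\|_{r-1}\ge1$, the formula of Fa\`a di Bruno gives $\|(h\circ f)'\|_{r-1}\le C\|h'\|_{r-1}\|f'\|_{r-1}^r$ for every $\mathcal C^r$ map $h$ of $I$. Hence $[g']_\rho\le(C\|f'\|_{r-1}^r)^p$, and we can choose $N$ with $\log N\le Cp\log(2\|f'\|_{r-1})$. This is the required bound.
\end{proof}

\phantomsection
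\phantomsection
\addcontentsline{toc}{section}{Index of notations}
\section*{Index of notations}

\begin{tabular}{ll}
$\rho,\ d,\ \alpha$ & $\rho=r-1=d+\alpha$, with $d$ an integer and $0<\alpha\le1$\\
$[u]_\rho$ & $\alpha$-H\"older constant of $u^{(d)}$\\
$b,\ s,\ \eta$ & $b>R(f)/r$ and $s=1/\rho+\eta$, with $\frac{s}{1+s}R(f)<b$\\
$g,\ \Lambda$ & $g=f^p$ and $\Lambda=\max(1,\|g'\|_\infty)$\\
$\kappa,\ c$ & $\kappa=2C_r\Lambda^s/\eta$ and $e^{(1+s)c}=2\kappa$\\
$N,\ D$ & number of cells, distortion constant\\
$\mathcal L(J),\ Z_n(x)$ & subdivision of $J$, cylinder of order $n$ containing $x$\\
$X,\ A$ & points in cylinders of all orders, full-measure subset of $\{\chi>b\}$\\
$\tau,\ \tau_m,\ F$ & first and $m$-th return times, induced map\\
$M$ & largest excess of $\log|(g^n)'|$ over $cn$ for $n\le\tau$
\end{tabular}

\end{document}
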